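\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{question}{Question}

\newcommand{\D}{\Diamond}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\R}{\mathcal R}
\newcommand{\SPi}{\mathsf{SPi}}
\newcommand{\SLO}{\mathsf{SLO}}
\newcommand{\Kr}{\mathsf{Kr}}
\newcommand{\rw}{\Rightarrow^{*}}

\title[Undecidability of Kripke completeness]{A short proof that Kripke completeness of strictly positive modal logics is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kikot, Kurucz, Tanaka, Wolter and Zakharyaschev proved that one cannot decide whether a finitely axiomatised strictly positive modal logic is Kripke complete, or whether it is complex. We give a short, self-contained proof of both statements. It rests on one axiom, which forces a prescribed implication in every Kripke frame and yet holds in every semilattice whose auxiliary operator is constantly $\top$. The argument also applies to logics whose frames are defined by equality-free universal Horn sentences.
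\end{abstract}

\maketitle

An implication between modal formulas built from variables, $\top$, $\land$ and diamonds can be read in a Kripke frame or in a semilattice with monotone operators. A set of such implications may have more consequences under the first reading than under the second. This note is about why no algorithm can tell when that happens.

\section{Background}

\subsection{Completeness of spi-logics}
Kikot, Kurucz, Tanaka, Wolter and Zakharyaschev~\cite{KKTWZ} developed a completeness theory for the logics axiomatised by such implications, called \emph{spi-logics}. Their first method is to show that a logic is \emph{complex}, meaning that each of its algebras embeds into the algebra of subsets of one of its frames. Earlier embeddings of this kind are due to Jackson~\cite{Jackson} and Sofronie-Stokkermans~\cite{Sofronie}. The limits of the theory are set in~\cite[\S8]{KKTWZ}, where both completeness and complexity are shown to be undecidable. For Boolean modal logics, undecidability of completeness goes back to Thomason~\cite{Thomason}; see also~\cite[Chapter~17]{CZ}.

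\subsection{Word rewriting and modal axioms}
Post~\cite{Post} simulated Turing machines by rewriting words. Shehtman~\cite{Shehtman} and Chagrov and Shehtman~\cite{CS} obtained undecidable modal logics by reading words as strings of modal operators, and Beklemishev~\cite{Bek} did the same for strictly positive logics. Such logics do not by themselves settle the completeness problem, as those given by rules between non-empty words are all complex~\cite[\S6]{KKTWZ}.

\section{Research problem and results}

Our aim is a simpler proof of the undecidability theorem of~\cite{KKTWZ}, which is Theorem~\ref{t:main} below. The original proof, the only one we know of, lays out a computation on a grid formed by two commuting functional relations. It needs a representation by filters for the corresponding operators, a result on adding variable-free axioms, and an induction that recovers the computation inside an arbitrary frame.

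We replace all of this by the following observation. Suppose that $q$ does not occur in $\sigma$ or $\tau$ and that $\D$ is a new operator. Then the axiom
\[
q\land\sigma\to\D(q\land\tau)
\]
\begin{itemize}
\item[--] forces $\sigma\to\tau$ in frames, where $q$ can name a single point;
\item[--] holds in any algebra in which $\D$ is constantly $\top$;
\item[--] follows from $\sigma\to\tau$ and $p\to\D p$.
\end{itemize}
It therefore turns the question whether $\sigma\to\tau$ is derivable into a question about completeness.

This reduction is what is new here. Its nearest relatives are two incomplete logics in~\cite{KKTWZ}: the one given by $\D p\to\D q$, whose incompleteness is witnessed by a constant operator, and the one given by $p\to\D\D(p\land\D p)$, which forces reflexivity in frames but not in algebras. The remaining ingredients, Lemmas~\ref{l:post}--\ref{l:complex}, are known. We prove them all, so that the only result we assume is the undecidability of the halting problem.

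Definitions are collected in \S\ref{s:prelim}. The one frame construction we need is in \S\ref{s:tools}, and the reduction is in \S\ref{s:undec}. In \S\ref{s:related} we bound the number of diamonds and treat Horn correspondents, about which a question was left open at the end of~\cite[\S8]{KKTWZ}.

\section{Preliminaries}\label{s:prelim}

Our definitions are those of~\cite{KKTWZ}.

\subsection{Algebraic semantics}
Fix a non-empty set $\R$, the \emph{signature}. \emph{Sp-formulas} are built from variables and $\top$ by means of $\land$ and the operators $\D_a$, for $a\in\R$. An \emph{sp-implication} has the form $\sigma\to\tau$ with sp-formulas $\sigma$ and $\tau$. For a non-empty word $w=a_1\dots a_n$ over $\R$, we abbreviate $\D_{a_1}\dots\D_{a_n}$ to $\D_w$.

A \emph{SLO} is a meet-semilattice $\A=(A,\land,\top,\D_a)_{a\in\R}$ with greatest element $\top$ and monotone maps $\D_a\colon A\to A$. It \emph{validates} $\sigma\to\tau$ if $\sigma\le\tau$ under every valuation in $A$. We write $\Sigma\models_\SLO\iota$ if the sp-implication $\iota$ is valid in all SLOs validating the set $\Sigma$. These $\iota$ form the \emph{spi-logic} $\SPi+\Sigma$.

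\subsection{Kripke semantics and completeness}
A \emph{frame} $\F=(W,R_a)_{a\in\R}$ is a non-empty set with binary relations. It determines the SLO $\F^\star=(2^W,\cap,W,\D_a^+)_{a\in\R}$, where
\[
\D_a^+Y=\{x\in W\mid xR_ay\text{ for some }y\in Y\}.
\]
Validity in $\F$ means validity in $\F^\star$. We write $\Sigma\models_\Kr\iota$ if $\iota$ is valid in all frames validating $\Sigma$. The logic $\SPi+\Sigma$ is
\begin{itemize}
\item[--] \emph{complete} if $\Sigma\models_\Kr\iota$ implies $\Sigma\models_\SLO\iota$ for every $\iota$ (the converse always holds);
\item[--] \emph{complex} if every SLO validating $\Sigma$ embeds into $\F^\star$ for some frame $\F$ validating $\Sigma$.
\end{itemize}
Both properties depend only on the class of SLOs validating $\Sigma$. Subalgebras inherit validity, so a complex logic is complete.

\subsection{Word rewriting}
A \emph{rewriting system} $P$ over a finite alphabet $\Gamma$ is a finite set of rules $l\mapsto r$, where $l$ and $r$ are non-empty words over $\Gamma$. A rewriting step replaces a word $xly$ by $xry$. We write $u\rw v$ if $v$ is obtained from $u$ in zero or more steps.

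\begin{lemma}[Post~\cite{Post}]\label{l:post}
It is undecidable, given $P$ and non-empty words $u$ and $v$, whether $u\rw v$.
\end{lemma}

\begin{proof}
Take a deterministic Turing machine with initial state $s_0$, halting state $h$ and blank $b$, whose head never moves left of its starting cell. For a state $s$ and words $x,y$ of tape symbols, let $xsy\#$ describe the configuration with state $s$, tape $xybb\dots$, and the head just after $x$. The rules, with $c$ ranging over tape symbols, are
\[
\begin{array}{ll}
sa\mapsto a's' & \text{if on $(s,a)$ the machine writes $a'$, enters $s'$ and moves right,}\\
csa\mapsto s'ca' & \text{if on $(s,a)$ it writes $a'$, enters $s'$ and moves left,}\\
s\#\mapsto sb\# & \text{for each state $s\ne h$,}\\
ch\mapsto h,\ \ hc\mapsto h. &
\end{array}
\]
Start from $s_0\#$. Until $h$ appears, exactly one rewriting step is possible. It either performs the next move of the machine or supplies the blank needed for that move. Once $h$ appears, the last two rules lead to $h\#$. Hence $s_0\#\rw h\#$ iff the machine halts on the empty tape.
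\end{proof}

\section{Frames from monotone maps}\label{s:tools}

Let $(X,\le)$ be a non-empty quasiordered set with monotone maps $f_a\colon X\to X$, for $a\in\R$. Its \emph{associated frame} $(X,R_a)_{a\in\R}$ is defined by
\[
xR_ay\quad\text{iff}\quad x\le f_a(y).
\]
For $w=a_1\dots a_n$, put $f_w=f_{a_1}\circ\dots\circ f_{a_n}$.

\begin{lemma}\label{l:frame}
For non-empty words $l$ and $r$, the associated frame validates $\D_lp\to\D_rp$ iff $f_l(y)\le f_r(y)$ for all $y\in X$.
\end{lemma}

\begin{proof}
For every non-empty word $w$ and every $Y\subseteq X$,
\begin{equation}\label{e:word}
\D_w^+Y=\{x\mid x\le f_w(y)\text{ for some }y\in Y\}.
\end{equation}
For a single letter this is the definition. The induction step holds because $x\le f_a(f_w(y))$ iff there is $z$ with $x\le f_a(z)$ and $z\le f_w(y)$. By~\eqref{e:word}, the condition $f_l\le f_r$ is sufficient, and taking $Y=\{y\}$ shows that it is necessary.
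\end{proof}

The next lemma is a case of the result on grammar logics in~\cite[\S6]{KKTWZ}. The embedding is Jackson's~\cite{Jackson}, in the form used there.

\begin{lemma}\label{l:complex}
Suppose each member of $\Sigma$ is of the form $p\to\D_ap$ or $\D_lp\to\D_rp$, with $l$ and $r$ non-empty. Then $\SPi+\Sigma$ is complex.
\end{lemma}

\begin{proof}
Let $\A$ validate $\Sigma$, and let $\F$ be the frame associated with $(A,\le)$ and the maps $\D_a$. Axioms of the first form hold in $\F$ because $x\le\D_ax$ makes $R_a$ reflexive. Those of the second form hold by Lemma~\ref{l:frame}. The map $\eta(y)=\{x\in A\mid x\le y\}$ is injective and preserves $\land$ and $\top$. By monotonicity,
\[
\D_a^+\eta(y)=\{x\mid x\le\D_az\text{ for some }z\le y\}=\eta(\D_ay).
\]
So $\eta$ embeds $\A$ into $\F^\star$.
\end{proof}

\section{Undecidability of completeness}\label{s:undec}

\begin{theorem}[\cite{KKTWZ}]\label{t:main}
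No algorithm decides, for finite sets $\Sigma$ of sp-implications, whether $\SPi+\Sigma$ is complete. The same holds with `complex' in place of `complete'.
\end{theorem}

\begin{proof}
Let $P$ be a rewriting system over $\Gamma$, and let $u,v$ be non-empty words. We use the operators $\D_a$, for $a\in\Gamma$, and one further operator $\D$. Put
\begin{align*}
\Sigma_0&=\{\D_lp\to\D_rp\mid (l\mapsto r)\in P\}\cup\{p\to\D p\},\\
\Sigma&=\Sigma_0\cup\{q\land\D_up\to\D(q\land\D_vp)\},
\end{align*}
and let $\delta$ be the implication $\D_up\to\D_vp$.

\begin{claim}\label{c:yes}
If $u\rw v$, then $\Sigma_0\models_\SLO\delta$ and $\SPi+\Sigma$ is complex.
\end{claim}

\begin{proof}
In any SLO validating $\Sigma_0$, monotonicity gives $\D_{xly}\,p\le\D_{xry}\,p$ for each rule $l\mapsto r$ and all words $x,y$. So $\delta$ is valid, and therefore
\[
q\land\D_up\ \le\ q\land\D_vp\ \le\ \D(q\land\D_vp).
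\]
Thus $\Sigma$ and $\Sigma_0$ have the same SLOs, and Lemma~\ref{l:complex} applies.
\end{proof}

\begin{claim}\label{c:frames}
For any $u$ and $v$, we have $\Sigma\models_\Kr\delta$.
\end{claim}

\begin{proof}
Take a frame validating $\Sigma$, a set $Y$ of points and $x\in\D_u^+Y$. Evaluate $p$ as $Y$ and $q$ as $\{x\}$ in the last axiom. Then $x\in\D^+(\{x\}\cap\D_v^+Y)$. So $\{x\}\cap\D_v^+Y$ is non-empty, that is, $x\in\D_v^+Y$.
\end{proof}

\begin{claim}\label{c:no}
If $u\not\rw v$, then some SLO $\B$ validates $\Sigma$ and refutes $\delta$.
\end{claim}

\begin{proof}
Let $X$ be the set of all words over $\Gamma$, including the empty word $\varepsilon$. Quasiorder it by putting $x\le y$ iff $x\rw y$. The maps $f_a(x)=ax$, for $a\in\Gamma$, are monotone; let $\G$ be the associated frame. By Lemma~\ref{l:frame}, $\G$ validates $\D_lp\to\D_rp$ for each rule $l\mapsto r$, since $ly\rw ry$ for all $y$. By the same lemma it refutes $\delta$, since $f_u(\varepsilon)=u\not\rw v=f_v(\varepsilon)$.

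Let $\B$ be $\G^\star$ with the additional monotone operator $\D Y=X$, for all $Y\subseteq X$. The two axioms containing $\D$ hold in $\B$, as their right-hand sides always evaluate to the greatest element.
\end{proof}

If $u\rw v$, then $\SPi+\Sigma$ is complex, and hence complete, by Claim~\ref{c:yes}. Otherwise it is incomplete, and hence not complex, by Claims~\ref{c:frames} and~\ref{c:no}. As $\Sigma$ is computable from $P$, $u$ and $v$, both statements follow from Lemma~\ref{l:post}.
\end{proof}

\section{Some related topics}\label{s:related}

\subsection{Three diamonds}
Replace the $i$th letter of $\Gamma$ by $01^i0$, for $i\ge1$, throughout $P$, $u$ and $v$. A factor $01^i0$ of a coded word can only be the code of one of its letters, so the coding preserves and reflects $\rw$. We may thus take $\Gamma=\{0,1\}$, and Theorem~\ref{t:main} holds for a fixed signature of three symbols. It also holds for any larger signature: in Claim~\ref{c:no}, make the unused operators constant.

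\subsection{Horn correspondents}
A \emph{correspondent} of a set of sp-implications is a first-order theory defining its frames. The authors of~\cite{KKTWZ} ask whether their theorem holds for spi-logics with Horn correspondents. It does.

\begin{theorem}\label{t:horn}
Completeness and complexity remain undecidable for finitely axiomatised spi-logics whose frames are defined by the sentences
\begin{equation}\label{e:horn}
\forall x\,R_a(x,x),\qquad
\forall x,y,z\,\bigl(R_a(x,y)\land R_b(y,z)\to R_c(x,z)\bigr)
\qquad(a,b,c\in\R).
\end{equation}
\end{theorem}

\begin{proof}
Keep the notation of \S\ref{s:undec}, and let $\R$ be the signature used there together with two new symbols $\mathsf{in}$ and $\mathsf{out}$. The sentences~\eqref{e:horn} form a correspondent of
\[
\Theta=\{p\to\D_ap,\ \ \D_a\D_bp\to\D_cp\mid a,b,c\in\R\}.
\]
Put $\gamma_w=\D_{\mathsf{out}}\D_w\D_{\mathsf{in}}\top$ and
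\[
\Sigma'=\Sigma\cup\{\top\to\gamma_u\}\cup\{\gamma_v\land\sigma\to\tau\mid(\sigma\to\tau)\in\Theta\}.
\]
The sets $\Theta$ and $\Sigma'\cup\{\delta\}$ have the same SLOs. Indeed, the latter gives $\top=\gamma_u\le\gamma_v$, and so $\Theta$. Conversely, $\Theta$ gives $p\le\D_ap\le\D_a\D_ap\le\D_cp$ for all $a$ and $c$. Hence $\D_w=\D$ for every non-empty word $w$ over $\R$, and $p\le\D p$. This makes $\delta$ and every member of $\Sigma'$ valid.

By Claim~\ref{c:frames}, it follows that $\Sigma'$ and $\Theta$ have the same frames. If $u\rw v$, they also have the same SLOs by Claim~\ref{c:yes}, and $\SPi+\Sigma'$ is complex by Lemma~\ref{l:complex}. If $u\not\rw v$, expand the SLO $\B$ of Claim~\ref{c:no} by the monotone operators
\[
\D_{\mathsf{in}}Y=\{\varepsilon\},\qquad
\D_{\mathsf{out}}Y=\begin{cases}X&\text{if }u\in Y,\\ \emptyset&\text{otherwise.}\end{cases}
\]
By~\eqref{e:word}, $\gamma_u$ evaluates to $X$ and $\gamma_v$ to $\emptyset$. So the expansion validates $\Sigma'$ and refutes $\delta$, and $\SPi+\Sigma'$ is incomplete.
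\end{proof}

\section{Conclusion}

Two cases lie beyond these arguments. The reduction needs an operator that is not used for rewriting, so it does not answer the question of~\cite{KKTWZ} about unimodal logics. Also, Theorem~\ref{t:horn} concerns the correspondent of the whole logic, not those of its individual axioms.

\begin{question}
Is completeness decidable for finite sets of sp-implications each of which has an equality-free universal Horn correspondent?
\end{question}

\end{document}
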